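\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Emergent Dimension of Random Ricci Flat ``Large Worlds'' of Connectivity Six}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Random graphs whose links carry the same squares as those of a cubic lattice are Ricci flat and have been proposed as models of emergent three-dimensional space. We solve their zero-temperature ensemble. The number of such graphs on $N$ labelled vertices is asymptotic to $C\,N!\,8^{N/7}N^{-1/2}$, where $C>0$ depends only on $N$ modulo 7. There is thus a residual entropy $(3/7)\ln 2$ per vertex. A typical ground state is not a lattice: up to a bounded number of vertices it consists of closed chains of Fano planes, whose lengths follow the Poisson--Dirichlet law of parameter $1/2$. It is a ``large world'' in which the mean distance between connected vertices is asymptotic to $N/35$, and its Hausdorff and spectral dimensions are both exactly one. The same holds for the Ollivier curvature action on triangle-free hard-core graphs. The entropy per vertex and the one-dimensional local structure persist at all inverse temperatures above $(\ln N)^{22}$. All results are proved analytically.
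\end{abstract}

\maketitle

\section{Introduction}

Distances on a random regular graph grow only logarithmically with the number $N$ of vertices \cite{rrg}. Any network model of emergent space must therefore explain how local interactions turn such a ``small world'' into a large one, and it must predict the dimension of the result.

Trugenberger \cite{source} proposed that squares do this job. He considered triangle-free $2d$-regular graphs in which each link supports $2d-2$ squares, arranged as on the lattice $\mathbb Z^d$. He showed that these ``locally Euclidean'' graphs have vanishing Ollivier curvature \cite{ollivier}, and argued that they are ``large worlds'' of power-law extension. For $d=3$, simulations of a quench suggested a spectral dimension $d_s=3$ and a Hausdorff dimension $d_H=4$. The proposal developed into combinatorial quantum gravity \cite{cqg,ktb,review}, in which the energy is the total curvature and overlapping squares are forbidden by a hard-core condition. There it was argued that the bipartite ground states are locally pieces of $\mathbb Z^d$ \cite{ktb}. For connectivity three, where only one large dimension is available, a circle was found to emerge \cite{circle}.

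Power-law growth has since become a theorem. After work on transitive graphs \cite{bhm}, Bai, Cheng and Hua \cite{bch} proved it for all graphs of bounded degree and non-negative curvature. For degree at most $k$, balls of radius $R$ contain $O(R^{\lfloor k/2\rfloor})$ vertices. This sharp bound is due to \cite{bch} for bipartite graphs and to Zhao \cite{zhao} in general. It gives $d_H\le3$ for the graphs above at $d=3$, so the value 4 cannot persist at large $N$. It does not say which dimension a random ground state has.

A second line of work classifies graphs that look like a lattice. For $d=2$ they quadrangulate tori or Klein bottles \cite{thomassen}. Benjamini and Ellis \cite{be1,be2} proved that connected graphs with the same balls of radius three as $\mathbb Z^3$ are quotients of $\mathbb Z^3$. They also showed that the graphs with these balls form $\exp\Theta(N^{3/4})$ isomorphism classes. The interactions of \cite{source,cqg}, however, control only balls of radius two. At that radius Benjamini and Ellis found a finite example which is not a lattice quotient, and their classification and enumeration do not apply.

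In this paper we determine the ensemble at radius two for $d=3$. We find that the number of ground states is
\begin{equation}
Z_N=\left(C_{N\,{\rm mod}\,7}+o(1)\right)\,N!\;8^{N/7}N^{-1/2}\ ,
\label{main}
\end{equation}
with positive constants $C_j$. The count is dominated by rings built from Fano planes. We obtain the limit law of their lengths, the amplitude of the mean distance, and the exact exponents
\begin{equation}
d_H=d_s=1\ .
\label{dims}
\end{equation}
Random ground states are thus indeed large worlds, but they are not three-dimensional. We also prove that this phase survives at low positive temperatures, the regime left for future study in \cite{source}.

The rings are easy to count. The difficulty is to show that nothing else competes with them, since no classification of Ricci flat graphs of connectivity six is available. We avoid a classification by a discrete Bochner argument. It produces a parallel direction field near almost every vertex, and along this field the graph can be rebuilt from very few bits.

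\section{Locally Euclidean and Ricci flat graphs}

All graphs will be simple and 6-regular, and $N_x$ denotes the set of neighbours of $x$. The squares on a link $xy$ correspond to the links between $N_x\setminus\{y\}$ and $N_y\setminus\{x\}$. We call $xy$ \emph{flat} if it lies on no triangle and these links form a matching of four or five elements. A graph is \emph{flat} if all its links are flat. It is \emph{locally Euclidean} if, in addition, every link supports exactly four squares.

The endpoints of non-flat links are called \emph{defects}, and $\Delta$ is the set of defects. The matching requirement is the hard-core condition on squares. We shall often use it in the following form: a vertex outside $\Delta$ has at most two common neighbours with any other vertex.

We treat two models together, both on the vertex set $\{1,\dots,N\}$. In the first, all 6-regular graphs are allowed and the energy $H$ counts the links that fail to be flat with exactly four squares. Its ground states are the locally Euclidean graphs of \cite{source}. The quartic term $-{\rm Tr}\,w^4$ used there, with $w$ the adjacency matrix, does not by itself select these graphs. Indeed ${\rm Tr}\,w^4/N$ equals 90 for them, but 216 for disjoint copies of $K_{6,6}$. This is why we build the hard core into the energy.

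In the second model the configurations are the triangle-free graphs in which no two vertices have three common neighbours. The energy is the curvature action of \cite{cqg,ktb},
\begin{equation}
H=-6\sum_{\text{links }xy}\kappa(x,y)\ .
\label{action}
\end{equation}
Here $\kappa(x,y)$ is one minus the Wasserstein distance between the uniform measures on $N_x$ and $N_y$. These two sets are disjoint, so $-6\kappa$ is a non-negative integer. It vanishes exactly when there is a perfect matching between them \cite{bm}, which here means that $xy$ is flat. The ground states are therefore all flat graphs.

In both models
\begin{equation}
H\ge|\Delta|/2\ .
\label{gap}
\end{equation}
We write $Z_N(\beta)=\sum e^{-\beta H}$ for the partition function and $Z_N$ for the number of graphs with $H=0$. The zero-temperature ensemble is the uniform distribution on these graphs.

\section{Rings of Fano planes}

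A Fano plane is a system of seven triples, called lines, on seven points, such that each pair of points lies on exactly one line. There are 30 such systems on a given set. It is classical that each of them has no line in common with exactly 8 others (see \cite{fano} for a recent study of such pairs).

To check this number, note that a triple belongs to $30\cdot7/35=6$ planes. Two lines of a given plane belong to exactly one other plane, and the two planes then share precisely the three lines through a point. Hence 7 planes share three lines with the given one, and $7\cdot5-7\cdot3=14$ share a single line. This leaves $29-7-14=8$.

We call two disjoint sets of seven vertices \emph{Fano-linked} if the links between them form the point-line incidence graph of a Fano plane. The neighbourhoods of the vertices on one side then define a Fano plane on the other side. A \emph{chain} is a sequence of disjoint seven-element \emph{layers} such that consecutive layers are Fano-linked and the two planes induced on each inner layer have no common line. The vertices of inner layers have no further links. A \emph{ring} is a cyclically closed chain with $L\ge7$ layers. A vertex is \emph{$r$-Fano} if it lies in the middle layer of a chain of $2r+1$ layers.

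Rings are locally Euclidean. They have neither triangles nor pentagons, since an odd cycle must wind around the ring. Consider a link from $x\in\Lambda_i$ to $y\in\Lambda_{i+1}$, where the $\Lambda_i$ are the layers. Each of the two other neighbours of $x$ in $\Lambda_{i+1}$ has one common neighbour with $y$ in $\Lambda_{i+2}$. These two common neighbours are distinct, because the two planes on $\Lambda_{i+1}$ have no common line. This gives two squares, and symmetrically there are two through $\Lambda_{i-1}$. There are no others, and the four form a matching.

A ring determines its layers. Call two vertices diagonal if they have two common neighbours. A vertex is diagonal to the six other vertices of its layer, to three vertices two layers ahead and to three vertices two layers behind. For $L\ge7$, a set of mutually diagonal vertices meets at most two layers, and if it meets two it has at most six elements. The layers are thus the sets of seven mutually diagonal vertices.

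We can now count the rings. Two given layers can be Fano-linked in $7!/30=168$ ways with prescribed planes on both sides. On each layer there are $30\cdot8$ admissible ordered pairs of planes. A given sequence of $L$ layers therefore carries $(168\cdot240)^L=(8\cdot7!)^L$ rings. There are $(7L)!/(7!)^L$ such sequences, and each ring arises from $2L$ of them. The number of rings on $7L$ labelled vertices is thus exactly
\begin{equation}
(7L)!\;\frac{8^L}{2L}\ .
\label{rings}
\end{equation}

The geometry of a ring is one-dimensional. The distance between two vertices exceeds the cyclic distance between their layers by at most two. On a ring of $n=7L$ vertices the mean distance is therefore
\begin{equation}
\langle D\rangle=\frac{n}{28}+O(1)\ .
\label{meanring}
\end{equation}
Let $M=w/6$ be the transition matrix of the random walk. On functions that are constant on layers it acts as the walk on a cycle of length $L$. The incidence matrix of a Fano plane has norm $\sqrt2$ on vectors of sum zero, so $M$ has norm at most $\sqrt2/3$ on the orthogonal complement. For even $t<L$ the mean return probability is thus
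\begin{equation}
p(t)=\frac{{\rm Tr}\,M^t}{n}=\frac{1}{7\cdot2^t}\binom{t}{t/2}+O\!\left((\sqrt2/3)^{t}\right),
\label{return}
\end{equation}
which decays as $t^{-1/2}$.

Finally, we need to know that a chain cannot turn into anything else.

\medskip\noindent
\textbf{(A)} \emph{A connected flat graph with more than 42 vertices that contains a 2-Fano vertex is a ring.}
\medskip

To show this, take a chain $\Lambda_0,\dots,\Lambda_b$ with $b\ge4$. Each vertex of $\Lambda_b$ has three \emph{outer} neighbours, not in $\Lambda_{b-1}$. Let $\Lambda'$ be the set of all of them. It is disjoint from $\Lambda_1,\dots,\Lambda_{b-1}$, whose links are all accounted for, and from $\Lambda_b$, since there are no triangles.

Consider a link $xy$ with $x\in\Lambda_{b-1}$ and $y\in\Lambda_b$. A square on $xy$ that meets $\Lambda_{b-2}$ must use one of the two other neighbours of $y$ in $\Lambda_{b-1}$, so there are at most two such squares. By flatness, both other neighbours of $x$ in $\Lambda_b$ lie on squares with $xy$. Every pair in $\Lambda_b$ therefore has a common neighbour in $\Lambda'$, and by the hard core exactly one.

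For $z\in\Lambda'$ put $\Gamma_z=N_z\cap\Lambda_b$ and take $y\in\Gamma_z$. At most two squares on $yz$ use another outer neighbour of $y$. The remaining ones use a vertex of $\Lambda_{b-1}$ and a vertex of $\Gamma_z\setminus\{y\}$. Flatness thus gives $|\Gamma_z|\ge3$. The three sets $\Gamma_z\setminus\{y\}$ with $z$ an outer neighbour of $y$ partition the six other vertices of $\Lambda_b$, so $|\Gamma_z|=3$. Hence $\Lambda'$ is Fano-linked to $\Lambda_b$. The hard core excludes a line common to the two planes on $\Lambda_b$.

If $\Lambda'$ misses $\Lambda_0$, the chain has been extended. Otherwise take $z\in\Lambda'\cap\Lambda_0$. The argument above, applied at the other end of the chain, shows that each vertex of $\Gamma_z$ has three neighbours in $\Lambda_0$. These must be its outer neighbours. Every vertex of $\Lambda'$ is adjacent to a vertex of $\Gamma_z$, so $\Lambda'=\Lambda_0$. The chain closes and exhausts the graph, which proves (A).

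\section{Parallel transport and the emergence of a direction}

We now turn to arbitrary graphs, possibly with defects. If $xy$ is a flat link with four squares, exactly one neighbour of $x$ other than $y$ is left unmatched. We call it the \emph{opposite} $\iota_xy$ of $y$ at $x$. If there are five squares, we set $\iota_xy=y$. For $x\notin\Delta$ the map $\iota_x$ is an involution of $N_x$. A path is \emph{straight} if at each inner vertex the previous and the next vertex are opposite.

For a flat link define a bijection $\tau_{xy}:N_x\to N_y$ by sending each matched neighbour to its partner and setting
\begin{equation}
\tau_{xy}(y)=\iota_yx\ ,\qquad \tau_{xy}(\iota_xy)=x\ .
\label{tau}
\end{equation}
Then $\tau_{xy}(a)$ is adjacent to $a$, and $\tau_{yx}=\tau_{xy}^{-1}$. Moreover, for $x\notin\Delta$,
\begin{equation}
\tau_{xy}(a)=\tau_{xa}(y)\ .
\label{sym}
\end{equation}
Indeed, for $a\ne y$ both sides are the fourth vertex of the square spanned by $a$ and $y$ if there is one, and both equal $x$ otherwise.

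We call a directed link $(x,a)$ an \emph{arrow}, and $(y,\tau_{xy}a)$ its \emph{transport} along $xy$. Write $\nabla F(x,a)=F(a)-F(x)$, and let $Q$ average a function on arrows over the six transports. By (\ref{sym}),
\begin{equation}
\nabla MF=Q\,\nabla F
\label{bochner}
\end{equation}
on arrows based outside $\Delta$. This is a Bochner identity without curvature term, of the kind underlying the Ricci flatness of Chung and Yau \cite{cy}.

Fix a set $S\supseteq\Delta$ that meets every component, and let the \emph{height} $f(x)$ be the distance from $x$ to $S$. An arrow or a path is \emph{ascending} if $f$ increases by one at each step, and \emph{descending} if it decreases by one.

\medskip\noindent
\textbf{(B)} \emph{Every vertex is joined to $S$ by a descending path made of at most six straight segments.}
\medskip

To see this, let $c(x)$ be the number of descending arrows at $x$, and suppose $f(y)=f(x)+1\ge2$ with $y\in N_x$. Since $\tau_{xy}$ moves each vertex by one step, it maps descending arrows at $x$ to descending arrows at $y$. Thus $c(y)\ge c(x)$. By (\ref{tau}) the inequality is strict unless $(x,\iota_xy)$ is descending. Now descend, going straight whenever possible. Each turn lowers $c$, and $1\le c\le6$ outside $S$, so there are at most five turns.

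This monotonicity is a form of the Laplacian comparison of \cite{mw}, and (B) is a simple relative of the path counting in \cite{bch}. A segment is specified by its first direction and its length, so
\begin{equation}
|\{x:f(x)\le s\}|\le|S|\,(1+6s)^6\ .
\label{growth}
\end{equation}
The same argument bounds by $(1+6s)^6$ the volume of any ball of radius $s$ that contains no defect.

Given a set $U$ of arrows, write $N^+_x=\{a:(x,a)\in U\}$. We call $x$ \emph{smooth} if $x\notin\Delta$, $N^+_x\ne\emptyset$, and $\tau_{xy}N_x^+=N_y^+$ for all $y\in N_x$. Near smooth vertices, $U$ is a non-vanishing parallel field.

\medskip\noindent
\textbf{(C)} \emph{For every $\eta>0$ there is $\delta>0$ such that, if $|S|\le\delta N$, some set $U$ of ascending arrows makes all but $\eta N$ vertices smooth.}
\medskip

For the proof, let $A_t$ be the set of arrows $(x,a)$ with $f(x)\ge t$ whose transports along all walks of at most $t$ steps are ascending. These sets decrease with $t$, and one step of transport maps $A_{t+1}$ into $A_t$.

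Consider an ascending path from $v$ to $v'$ with $f(v)\ge t$, and let $s\le t$. Iterating (\ref{bochner}) and summing over the arrows $e$ of the path gives
\begin{align}
\sum_e\left[1-Q^s\nabla f(e)\right]&=(f-M^sf)(v')-(f-M^sf)(v)\nonumber\\
&\le 2s\ ,
\end{align}
because $|M^sf-f|\le s$. Each term on the left is non-negative. It is at least $6^{-s}$ if some $s$-step transport of $e$ is not ascending. Hence \emph{any} ascending path, however long, has at most
\begin{equation}
K_t=t+\sum_{s\le t}2s\,6^s
\label{Kt}
\end{equation}
arrows outside $A_t$.

Fix an integer $t_0\ge84/\eta$. We first show that almost every vertex is the base of an arrow of $A_{t_0}$. Choose integers $L_1,\dots,L_6$ successively so that, with $\ell_j=1+L_1+\dots+L_{j-1}$,
\begin{equation}
L_j\ge72\cdot7^{\ell_j}K_{t_0+\ell_j}/\eta\ .
\end{equation}
Put $\delta=\eta/(4\cdot7^{\ell_7})$. A ball of radius $s$ has at most $7^s$ vertices, so at most $\eta N/4$ vertices have height below $\ell_7$.

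For any other vertex $x$, the path in (B) has a first segment, say the $j$-th, whose length is at least $L_j$. The top arrow of this segment, directed upwards, is based within distance $\ell_j$ of $x$. If it lies in $A_{t_0+\ell_j}$, its transport to $x$ lies in $A_{t_0}$.

It remains to count the failures. Maximal straight ascending paths have no links in common, so at most $3N/L_j$ of them have length $L_j$ or more. Each contains at most $K_{t_0+\ell_j}$ arrows outside $A_{t_0+\ell_j}$, and each such arrow accounts for at most $7^{\ell_j}$ vertices $x$. Summing over $j$ gives at most $\eta N/4$ failures. Altogether, at most $\eta N/2$ vertices carry no arrow of $A_{t_0}$.

There are $6N$ arrows, so for some $t<t_0$ we have $|A_t\setminus A_{t+1}|\le6N/t_0$. Take $U=A_t$. At most $42N/t_0\le\eta N/2$ vertices are equal or adjacent to the base of an arrow of $A_t\setminus A_{t+1}$. Let $x$ be any other vertex that carries an arrow of $A_{t_0}$, and let $y\in N_x$. Transport maps $N^+_x$ into $N^+_y$ and $N^+_y$ into $N^+_x$, so $x$ is smooth. This proves (C).

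\section{Degrees of freedom of a flat patch}

We next describe the graph in a region where all vertices are smooth. We call $N^+_x$ the set of \emph{upper} neighbours of $x$, and $N^-_x=\{c:x\in N^+_c\}$ the set of \emph{lower} neighbours. They lie at heights $f(x)+1$ and $f(x)-1$, respectively. The remaining neighbours form the \emph{transverse} set $N^0_x$.

By (\ref{tau}), $x\in N^+_c$ is equivalent to $\iota_xc\in N^+_x$. Thus $N_x^-=\iota_xN^+_x$, and both sets have the same size $u\in\{1,2,3\}$, which is locally constant.

Transport preserves all three types of neighbour. For upper neighbours this is smoothness. For lower ones, put $c'=\tau_{xy}c$. Then $\tau_{cc'}(x)=y$, as one checks in the three cases where $c$ and $y$ span a square, coincide or are opposite. So $x\in N^+_c$ implies $y\in N^+_{c'}$. The transverse case follows because transport is a bijection.

Two upper neighbours of a vertex are not opposite, so they span a square. By (\ref{sym}), its fourth vertex is an upper neighbour of both. The same holds for lower neighbours. Two distinct vertices therefore have a common lower neighbour if and only if they have a common upper one. We then call them \emph{siblings}. By the hard core they have no further common neighbour.

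We call the sets $N^+_c$ \emph{lower lines} and the sets $N^-_y$ \emph{upper lines}, according to whether the vertex defining them lies below or above. Each pair of siblings lies on exactly one line of each kind, and each vertex has $u(u-1)$ siblings. For $u=3$ the hard core forbids a triple from being a line of both kinds. This leads to the rigidity property on which the whole count rests.

\medskip\noindent
\textbf{(D)} \emph{Let $u=3$ and let the lower lines be given. There are at most eight possibilities for the upper lines through a vertex $x$. These lines determine the upper lines through every sibling of $x$.}
\medskip

The upper lines through $x$ pair up its six siblings while avoiding the three pairs formed by the lower lines. There are $15-9+3-1=8$ such pairings.

Now let $x_1$ be a sibling of $x$ and let $\{x,x_1,x_2\}$ be the lower line through both. Let $\{x,x_1,p_1\}$ and $\{x,x_2,p_2\}$ be upper lines, which we know. Three lower lines pass through $x_i$. One contains $x$, another contains $p_i$, and we call the third $\Gamma_i$.

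Let $\{x_1,x_2,z\}$ be the upper line through $x_1$ and $x_2$. The third upper line through $x_1$ contains the two siblings of $x_1$ other than $x,p_1,x_2,z$. If $z$ were not on $\Gamma_1$, this line would be $\Gamma_1$ itself, which is impossible. So $z\in\Gamma_1$, and by symmetry $z\in\Gamma_2$. The lines $\Gamma_1$ and $\Gamma_2$ are distinct, since $x_2\notin\Gamma_1$, so they have only one common point. This determines $z$, and with it all three upper lines through $x_1$. Statement (D) follows.

Fix $r\ge2$ and put $R=r+10$. A \emph{patch} is a connected induced subgraph. One of its vertices is \emph{interior} if the ball of radius $R$ around it lies in the patch and consists of smooth vertices. Otherwise it is \emph{exceptional}. A highest vertex of a patch is always exceptional.

\medskip\noindent
\textbf{(E)} \emph{Consider all patches, in all graphs, with $m$ vertices, of which $b$ are exceptional and $F$ are $r$-Fano. The number of their isomorphism types is at most}
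\begin{equation}
8^{F/7+(m-F)/8}\,(2m)^{O(b)}\ ,
\label{patch}
\end{equation}
\emph{with an absolute constant in the exponent.}
\medskip

To prove this we rebuild the patch from $O(b)$ integers between 0 and $m$ and a string of bits. Heights are measured from the lowest vertex of the patch. Vertices are numbered as they are created, and the numbers of the exceptional ones are given explicitly.

\emph{First pass: the vertices and the arrows of $U$.} We proceed by increasing height. A vertex with no interior lower neighbour is exceptional or adjacent to an exceptional vertex, so there are at most $7b$ of these. We give their heights and their lower neighbours in the patch explicitly.

Suppose that everything is known up to height $i$. The remaining vertices at height $i+1$ correspond one-to-one to the upper lines through interior vertices $x$ of height $i$. For such an $x$ we already know $u$, its siblings, and the lower lines through $x$ and through its siblings. If $u=1$, the only upper line through $x$ is $\{x\}$. If $u=2$, the upper lines are the pairs formed by $x$ and a sibling. Neither case costs any information.

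For $u=3$, divide the interior vertices of height $i$ into \emph{clusters}, the connected components of the sibling relation among them. By (D), three bits per cluster determine all the upper lines. A vertex has at most 30 vertices at distance two. Over all heights, therefore, at most $30b$ clusters contain a sibling of an exceptional vertex. Every other cluster contains all six siblings of each of its vertices, and so has at least seven vertices.

If it has exactly seven, its lower and upper lines form two Fano planes without a common line. Its upper neighbours then form a set of seven mutual siblings, Fano-linked to it, and so do its lower neighbours. Repeating this $r$ times in each direction produces a chain, so the seven vertices are $r$-Fano. All remaining clusters have at least eight vertices.

\emph{Second pass: the transverse links.} Call a vertex a \emph{core} vertex if it and all its neighbours are interior. There are at most $7b$ other vertices, and we list their neighbours in the patch explicitly. For core vertices $y$ we find $N^0_y$ by increasing height. If $u=3$, this set is empty. If $u=1$ and $x$ is the lower neighbour of $y$, then by (\ref{sym}) the set $N^0_y=\tau_{xy}N^0_x$ consists of the upper neighbours of the vertices of $N^0_x$. It is thus already known.

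Let $u=2$ and $N^-_y=\{x,x'\}$. A vertex $y'\in N^0_y$ is the unique common upper neighbour of $\tau_{yx}y'\in N^0_x$ and $\tau_{yx'}y'\in N^0_{x'}$. So $N^0_y$ is determined by one of the two bijections between $N^0_x$ and $N^0_{x'}$, which costs one bit. If $\tilde y$ is the other upper neighbour of $x$, then (\ref{sym}) gives
\begin{equation}
N^0_y\cup N^0_{\tilde y}=\bigcup_{a\in N^0_x}N^+_a\ .
\end{equation}
The two sets on the left are disjoint, because siblings have no transverse common neighbour. Hence $N^0_y$ determines $N^0_{\tilde y}$. One bit thus suffices for each component of the sibling relation among core vertices with $u=2$. At most $210b$ of these components contain a sibling of a non-core vertex. The others are cycles, with at least three vertices each.

Apart from $300b$ bits, we have spent $3/7$ of a bit per vertex on some of the $r$-Fano vertices. On every other vertex we have spent at most $\max(3/8,1/3)=3/8$ of a bit. This proves (E).

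\section{The entropy of almost flat graphs}

We now assemble the patches. Put $\lambda=\ln N$ and call a graph \emph{almost flat} if $|\Delta|\le N/\lambda^{20}$.

\medskip\noindent
\textbf{(F)} \emph{Fix $r\ge2$ and $0\le\varphi\le1$. The number of almost flat graphs on $N$ labelled vertices with at most $\varphi N$ $r$-Fano vertices is at most}
\begin{equation}
N!\;8^{\varphi N/7+(1-\varphi)N/8+o(N)}\ .
\label{bound}
\end{equation}
\emph{Without the factor $N!$, the same expression bounds the number of isomorphism classes of connected graphs among them.}
\medskip

The proof cuts the graph by ball growing \cite{awerbuch}. It records the cut links scale by scale, as is done in counting graphs with small separators \cite{dn}.

For $j\ge1$ put $\rho_j=c_1j2^j$ and $m_j=(1+6\rho_j)^6$. We choose the integer $c_1$ so large that $(1+2^{-j}/6)^{\rho_j}>m_j$ for all $j$. Note that $\ln m_j=O(j)$.

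Consider an induced subgraph whose vertices are all at distance greater than $\rho_j$ from $\Delta$. Its balls $B_s$ around any vertex satisfy $|B_{\rho_j}|\le m_j$. Hence there is $s<\rho_j$ with $|B_{s+1}|\le(1+2^{-j}/6)|B_s|$. Detaching $B_s$ cuts at most $2^{-j}|B_s|$ links. Repeating this on what remains splits the subgraph into connected pieces of at most $m_j$ vertices, at the price of at most $2^{-j}$ links per vertex. We call this a $j$-cut.

Let $J=\lceil2\log_2\lambda\rceil$, so that $\rho_J\le\lambda^3$ for large $N$. By (\ref{growth}), only $O(N/\lambda^2)$ vertices lie within distance $\lambda^3$ of $\Delta$. Make each of them a patch on its own, and apply a $J$-cut to the rest. So far $O(N/\lambda^2)$ links have been cut. Then apply a $(J-1)$-cut to each piece, and continue down to a fixed level $j_0$. The final pieces are our patches. They have at most $m_{j_0}$ vertices, and for large $N$ at most $2^{2-j_0}N$ links have been cut in total.

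Order the patches so that those belonging to any intermediate piece are consecutive. Number the vertices patch by patch, using a fixed numbering for each isomorphism type. Up to isomorphism, the graph is determined by the sequence of types and the set of cut links.

The links cut in the first stage can be chosen in $e^{O(N/\lambda)}$ ways. A link cut at level $j<J$ joins vertices whose numbers differ by less than $m_{j+1}$. There are at most $2^{-j}N$ such links, so they can be chosen in at most $(e\,2^jm_{j+1})^{2^{-j}N}$ ways. Multiplying over $j$, the number of choices for all the cut links is at most
\begin{equation}
\exp\left[O(j_02^{-j_0})N+o(N)\right].
\label{glue}
\end{equation}
Taking $j_0=1$ already shows that almost flat graphs fall into $e^{O(N)}$ isomorphism classes.

Now let $j_0$ be arbitrary, and take $\delta$ from (C) with $\eta=2^{-j_0}$. Suppose that a graph has more than $\delta N/2$ components. Then at least $\delta N/4$ of them have at most $4/\delta$ vertices. At least $\delta'N$ of these are mutually isomorphic, with $\delta'>0$ depending only on $\delta$. The graph has at least $\lceil\delta'N\rceil!$ automorphisms. All such graphs together therefore have at most $N!\,e^{O(N)}/\lceil\delta'N\rceil!=o(N!)$ labellings, which is negligible.

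For any other graph, let $S$ consist of $\Delta$ and one vertex from each component. For large $N$ we have $|S|\le\delta N$, and (C) applies. An exceptional vertex lies within distance $R$ of a non-smooth vertex or of an endpoint of a cut link. There are thus at most $\gamma N$ exceptional vertices, where $\gamma=9\cdot7^R\,2^{-j_0}$.

Each patch contains an exceptional vertex, so there are at most $\gamma N$ patches. Their parameters $(m,b,F)$ can be chosen in $(2m_{j_0})^{O(\gamma N)}$ ways. By (E), the number of possible sequences of types is at most
\begin{equation}
8^{\varphi N/7+(1-\varphi)N/8}\,(2m_{j_0})^{O(\gamma N)}\ .
\end{equation}
For fixed $r$, the last factor is again of the form (\ref{glue}). Since $j_0$ is arbitrary and each isomorphism class has at most $N!$ labellings, (F) follows.

\section{Random large worlds of dimension one}

We can now solve both models at zero temperature. By (A), and by (F) with $r=2$ and $\varphi=0$, the number of connected ground states on $n$ labelled vertices that are not rings is at most
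\begin{equation}
n!\;8^{n/8+o(n)}\ .
\label{others}
\end{equation}
Comparison with (\ref{rings}) shows that, when $n$ is a multiple of seven, all but an exponentially small fraction of the connected ground states are rings.

A general ground state is a set of connected ones. Its exponential generating function therefore factorizes,
\begin{equation}
\sum_NZ_N\frac{x^N}{N!}=\sum_Kg_K(8x^7)^K\;\sum_nh_nx^n\ .
\label{egf}
\end{equation}
The second factor, with $h_n\ge0$ and $h_0=1$, counts ground states without rings. By (\ref{others}) it converges for $|x|<8^{-1/8}$. The first factor counts sets of rings, and by (\ref{rings})
\begin{align}
\sum_Kg_Ky^K&=\exp\sum_{L\ge7}\frac{y^L}{2L}\nonumber\\
&=(1-y)^{-1/2}\exp\Big(-\sum_{L=1}^6\frac{y^L}{2L}\Big)\ .
\label{gK}
\end{align}
The last exponential is an entire function, equal to $e^{-49/40}$ at $y=1$. Hence $g_K\sim e^{-49/40}(\pi K)^{-1/2}$.

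Extracting coefficients from (\ref{egf}) gives
\begin{equation}
\frac{Z_N}{N!\,8^{N/7}}=\sum_{n\equiv N\ ({\rm mod}\ 7)}h_n8^{-n/7}\,g_{(N-n)/7}\ ,
\label{conv}
\end{equation}
where $0\le n\le N$. Since $h_n8^{-n/7}$ decays exponentially, dominated convergence yields the announced formula (\ref{main}), with
\begin{equation}
C_j=e^{-49/40}\sqrt{7/\pi}\sum_{n\equiv j\ ({\rm mod}\ 7)}h_n8^{-n/7}\ .
\end{equation}
These constants depend on the model. They are positive, because $h_0=1$ and the tori of size $6\times6\times m$, $m\ge6$, supply ground states in every non-zero residue class.

The $n$-th term of (\ref{conv}) is proportional to the probability that exactly $n$ vertices lie outside rings. The expected number of such vertices therefore stays bounded as $N\to\infty$.

Suppose that the rings contain $K$ layers in total. By (\ref{rings}), the ring through a randomly chosen ring vertex has $L$ layers with probability
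\begin{equation}
\frac{g_{K-L}}{2K\,g_K}\ ,\qquad 7\le L\le K\ .
\end{equation}
The fraction $s=L/K$ thus has the limiting density $\frac12(1-s)^{-1/2}$ on $(0,1)$. The remaining rings form a uniform sample of the same kind with $K-L$ layers. Iterating gives the stick-breaking construction of the Poisson--Dirichlet law \cite{abt}. \emph{The ordered component sizes of a random ground state, divided by $N$, converge to the Poisson--Dirichlet law of parameter $1/2$.}

The first two moments of $s$ are $2/3$ and $8/15$. Two random vertices are therefore connected with probability tending to $2/3$. By (\ref{meanring}), their expected distance, given that they are connected, is
\begin{equation}
\langle D\rangle\sim\frac{8/15}{2/3}\cdot\frac{N}{28}=\frac{N}{35}\ .
\label{distance}
\end{equation}
For each fixed $t$, all but a vanishing fraction of the vertices lie on rings with $L>t$, so the mean return probability obeys (\ref{return}) up to a term that vanishes as $N\to\infty$. With the definitions $\langle D\rangle\propto N^{1/d_H}$ and $p(t)\propto t^{-d_s/2}$ used in \cite{source}, this proves (\ref{dims}).

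These conclusions are not an accident of zero temperature. \emph{Let $\beta=\beta_N\ge(\ln N)^{22}$. In both models}
\begin{equation}
\ln Z_N(\beta)=\ln N!+\frac{3\ln2}{7}\,N+o(N)\ .
\label{free}
\end{equation}
\emph{Moreover, for fixed $r\ge2$ and $\epsilon>0$, the Gibbs probability that more than $\epsilon N$ vertices fail to be $r$-Fano is at most $8^{-\epsilon N/56+o(N)}$.}

To see this, note that there are at most $N^{6N}$ graphs. By (\ref{gap}), those that are not almost flat have total weight at most $\exp(6N\lambda-N\lambda^2/2)$, which tends to zero. Each almost flat graph has weight at most one, and $Z_N(\beta)\ge Z_N$. Equation (\ref{free}) then follows from (\ref{main}) and (F) with $\varphi=1$. The probability bound follows from (F) with $\varphi=1-\epsilon$, since $1/7-1/8=1/56$. At every fixed scale, a typical vertex thus sees a chain of Fano planes.

Two variants follow from the same estimates. The first restricts the configurations to bipartite graphs, as in \cite{cqg}. Then $N$ and $L$ are even, and the singular factor in (\ref{gK}) becomes $(1-y^2)^{-1/4}$. The entropy per vertex and the dimensions are unchanged, while the Poisson--Dirichlet parameter becomes $1/4$.

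The second is the counting problem of \cite{be2}. The graphs whose induced balls of radius two are those of $\mathbb Z^3$ are the locally Euclidean graphs without pentagons. They include the rings and the tori used above, so (\ref{main}) holds for them too, with other constants. They therefore form at least $8^{N/7+o(N)}$ isomorphism classes. By (F), the number $q_n$ of connected classes on $n$ vertices is at most $8^{n/7+o(n)}$. The generating function $\prod_n(1-x^n)^{-q_n}$ of all classes then converges for $|x|<8^{-1/7}$. The number of classes is thus exactly $8^{N/7+o(N)}$, in contrast with $\exp\Theta(N^{3/4})$ at radius three.

\section{Conclusion and future directions}

We have determined which large worlds arise when a random graph of connectivity six is required to carry the squares of a cubic lattice. The cubic lattice is one of the ground states, but it has no extensive entropy. A chain of Fano planes has the same energy and gains three bits for every seven vertices, and no other flat structure gains more than three bits for every eight. Entropy therefore selects one large dimension rather than three. A model that is to produce three-dimensional space must distinguish Fano chains from the lattice, for instance through an energy that depends on balls of radius three \cite{be1}.

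Three questions remain open. First, our results concern equilibrium and say nothing about the distribution of the graphs at which a quench gets stuck. Second, the exponent 22 is certainly not optimal, and we have not treated inverse temperatures of order $\ln N$, where energy and the entropy of random regular graphs become comparable. Third, statement (D) is special to connectivity six. For higher connectivities, Cartesian products of rings with cycles provide locally Euclidean graphs, but we do not know which structure has the largest entropy.

\end{document}
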